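\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Exp}{Exp}

\title{Leaders and permutations in competing growth processes\\ with unequal agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

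\begin{abstract}
Finitely many agents grow independently, in unit steps. When their waiting times have the same laws, it is known that either a leader emerges or all rankings recur. We consider agents with different laws. For balls-in-bins processes in which each bin has its own, arbitrary, feedback function, we give a necessary and sufficient condition for a bin to become the leader, and we determine up to absolute constants the probability that one bin ever overtakes another. Both results follow from a two-sided estimate for the probability that a sum of independent, log-concave or symmetric unimodal random variables crosses an arbitrary boundary. This estimate also gives a Kolmogorov--Erd\H{o}s--Feller test for such sums, with no moment, growth or regularity conditions. When the feedback functions are comparable to a regularly varying function, we give an integral test for the recurrence of each individual permutation.
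\end{abstract}

\section{Introduction}

In a competing growth process, each of finitely many agents holds an integer value, which goes up by one after each of a sequence of independent waiting times. The basic question is who is ahead in the long run. Suppose that the time $X_j$ needed to pass from $j-1$ to $j$ has the same law for every agent, and let $(X_j')$ be an independent copy of $(X_j)$. Iyer~\cite{iyer} proved that some agent is eventually always in first place if and only if $\sum_j(X_j-X_j')$ converges. B\"aumler and Iyer~\cite{BI} proved that when this series diverges, every weak ordering of the agents is seen at arbitrarily large times.

By Rubin's construction~\cite{davis}, exponential waiting times give the balls-in-bins process, in which a bin holding $j$ balls attracts the next ball with weight $f(j)$. The dividing line is then the convergence of $\sum_j f(j)^{-2}$, see~\cite{khanin,oliveira,iyer}, and the theorem of~\cite{BI} settles a conjecture of Spencer recorded in~\cite{oliveira}.

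These results rest on the symmetry between the agents, whereas competitors usually differ in fitness. The extension to agents with different laws is raised as a question in~\cite{iyer}. For bins with different feedback functions, Rubin's argument decides whether one bin receives all but finitely many balls, and Gottfried and Grosskinsky~\cite{GG} describe the limiting proportions. Two bins with unequal power-law feedback are studied in~\cite{jiang,MS}. However, proportions do not determine the leader of a close race, and we know of no general criterion for leadership.

The reason is that the problem contains a classical one. An agent with a deterministic advantage $c_n$ at value $n$ is overtaken when a sum $D_n$ of independent random variables exceeds $c_n$. Deciding whether this happens infinitely often is the upper class problem. Its known exact solutions include the test of Kolmogorov, Erd\H{o}s and Feller~\cite{erdos,feller43}, which concerns nearly Gaussian sums, and Feller's test for heavy tails~\cite{feller46}. They restrict both the summands and the shape of the boundary; see~\cite{petrov} for background. Arbitrary feedback functions obey no such restrictions.

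In this paper we show that one series answers the question for all log-concave summands, all symmetric unimodal summands, and all boundaries. Moreover, its value gives the crossing probability up to absolute constants. This solves the leadership problem for balls-in-bins processes with arbitrary unequal feedback. We then determine which permutations recur, under a regularity assumption, and answer the question of~\cite{BI} on strict rankings for three agents with log-concave waiting times.

\subsection{Model description and main results}

Let $A\geq2$ and $[A]=\{1,\dots,A\}$. Let $(X_j^{(a)})_{a\in[A],j\in\N}$ be independent random variables in $[0,\infty)$, whose laws may depend on both $a$ and $j$. The time at which agent $a$ reaches the value $n$, and its value at time $t$, are
\[
\tau_a(n)=\sum_{j=1}^nX_j^{(a)},\qquad v_a(t)=\sup\{n\in\N_0:\tau_a(n)\le t\}.
\]
An initial value $k$ is obtained by setting the first $k$ waiting times to zero. Agent $a$ is a \emph{leader} if $v_a(t)=\max_b v_b(t)$ for all large $t$. Suppose there is no explosion, that is, $\tau_a(n)\to\infty$ for all $a$. Then $v_b(t)>v_a(t)$ for some $t$ if and only if $\tau_a(n)>\tau_b(n)$ for some $n$. Likewise, the first inequality holds for arbitrarily large $t$ if and only if the second holds for infinitely many $n$.

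\begin{definition}
A real random variable is \emph{log-concave} if it is constant or has a log-concave density. It is \emph{admissible} if its law is a mixture of log-concave laws with mean zero.
\end{definition}

Every symmetric unimodal law is admissible, being a mixture of centred uniform laws~\cite[Chapter~1]{DJ}. In particular, no moments need exist. We can write
\begin{equation}\label{eq:decomp}
\tau_a(n)-\tau_b(n)=D_n-c_n,\qquad D_n=Y_1+\dots+Y_n,
\end{equation}
with deterministic $c_n$ and independent admissible $Y_j$, whenever for each $j$ the waiting times $X_j^{(a)}$ and $X_j^{(b)}$ are both log-concave, or have laws that are translates of one unimodal law. Indeed, log-concavity is preserved by convolution, and the symmetrisation of a unimodal law is unimodal~\cite[Chapter~1]{DJ}.

Given $(D_n)$ and $(c_n)$, put $c_n^*=\inf_{k\ge n}c_k$ and
\begin{equation}\label{eq:F}
F=\sum_{n=1}^\infty\P\big(c_n^*<D_n\le c_{n+1}^*\big),\qquad \gamma=\limsup_{n\to\infty}\P(D_n>c_n).
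\end{equation}
These two numbers involve only the one-dimensional distributions of $(D_n)$. Our main theorem says that they govern the whole path.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $(D_n)$ be the partial sums of independent admissible random variables, and let $(c_n)$ be any real sequence. Then
\begin{equation}\label{eq:main}
C^{-1}\min\{1,F+\gamma\}\le\P(D_n>c_n\text{ for some }n)\le C(F+\gamma).
\end{equation}
If moreover $(D_n)$ diverges almost surely, then
\begin{equation}\label{eq:test}
\P(D_n>c_n\text{ for infinitely many }n)=
\begin{cases}0&\text{if $F<\infty$ and $\gamma=0$,}\\ 1&\text{otherwise.}\end{cases}
\end{equation}
\end{thm}

Here divergence means the absence of a finite limit. To interpret $F$, imagine that all randomness is switched off after step $n$. The $n$th event in~\eqref{eq:F} says that $n$ would then be the last value which $b$ reaches before $a$. For standard Gaussian steps and $c_n=\sqrt n\,\psi(n)$, with $\psi$ smooth and slowly increasing, its probability is of order $n^{-1}\psi(n)e^{-\psi(n)^2/2}$, and we recover Kolmogorov's test. For equal agents, $\gamma=1/2$ in the divergent case.

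We now turn to balls-in-bins processes. Each bin $a\in[A]$ has a feedback function $f_a\colon\N_0\to(0,\infty)$ and starts with $u_a(0)$ balls. At step $n+1$, a ball is added to bin $a$ with probability proportional to $f_a(u_a(n))$. By Rubin's construction, $(u_a(n))$ is the jump chain of $(v_a(t))$ when $X^{(a)}_j=0$ for $j\le u_a(0)$ and $X_j^{(a)}\sim\Exp(f_a(j-1))$ for $j>u_a(0)$. Thus~\eqref{eq:decomp} holds with
\[
c_n^{ab}=\sum_{j=u_b(0)}^{n-1}\frac1{f_b(j)}-\sum_{j=u_a(0)}^{n-1}\frac1{f_a(j)}.
\]
We write $D_n^{ab}$, $F^{ab}$ and $\gamma^{ab}$ for the associated quantities. If $\sum_j1/f_a(j)<\infty$ for some $a$, then one bin receives all but finitely many balls~\cite{davis}. The next result covers every other case.

\begin{cor}\label{cor:bins}
Suppose that $\sum_j1/f_a(j)=\infty$ for all $a$. The probability that bin $b$ ever holds more balls than bin $a$ is within absolute constant factors of $\min\{1,F^{ab}+\gamma^{ab}\}$. Up to a null set, bin $a$ is a leader if and only if, for every $b\ne a$, one of the following holds:
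\begin{enumerate}
\item[(i)] $\sum_j(f_a(j)^{-2}+f_b(j)^{-2})=\infty$, $F^{ab}<\infty$ and $\gamma^{ab}=0$;
\item[(ii)] $\sum_j(f_a(j)^{-2}+f_b(j)^{-2})<\infty$ and $\lim_nD_n^{ab}<\liminf_nc_n^{ab}$.
\end{enumerate}
In particular, if at most one bin has $\sum_jf_a(j)^{-2}<\infty$, the existence and the identity of a leader are deterministic.
\end{cor}

\begin{rmq}
The series $F^{ab}$ can be estimated directly from the feedback functions. By~\eqref{eq:saddle} below, the density of $D_n^{ab}$ at $x=\Lambda_n'(\lambda)$ is within a factor $8$ of $e^{\Lambda_n(\lambda)-\lambda x}\Lambda_n''(\lambda)^{-1/2}$, where
\[
\Lambda_n(\lambda)=\lambda c_n^{ab}-\sum_{j=u_a(0)}^{n-1}\log\Big(1-\frac{\lambda}{f_a(j)}\Big)-\sum_{j=u_b(0)}^{n-1}\log\Big(1+\frac{\lambda}{f_b(j)}\Big).
\]
Applying Theorem~\ref{thm:main} to $\tau_a(n+1)-\tau_b(n)$ decides in the same way whether $a$ is eventually strictly ahead of $b$.
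\end{rmq}

For complete rankings we need some regularity. We write $f\asymp g$ if $f/g$ is bounded away from $0$ and $\infty$. Set $f_a(j)=f_a(0)$ for $j<0$, and define
\[
M_a(x)=\int_0^x\frac{\dd y}{f_a(\lfloor y\rfloor)},\qquad m_a=M_a^{-1},\qquad w_a(t)=\int_0^{m_a(t)}\frac{\dd y}{f_a(\lfloor y\rfloor)^2}.
\]
So $m_a$ is the trajectory of bin $a$ in the absence of noise. Let $G_1(t),\dots,G_A(t)$ be independent centred Gaussian variables with variances $w_a(t)$. For a permutation $\pi$ of $[A]$, put
\[
q_\pi(t)=\P\Big(\exists r\ge t:\ m_{\pi(1)}\big(r+G_{\pi(1)}(t)\big)>\dots>m_{\pi(A)}\big(r+G_{\pi(A)}(t)\big)\Big).
\]

\begin{thm}\label{thm:rank}
Suppose that $f_a\asymp f$ for all $a$, where $f$ is regularly varying and $\sum_jf(j)^{-2}=\infty$. Fix any initial condition and any permutation $\pi$. If
\begin{equation}\label{eq:integral}
\int_1^\infty q_\pi(t)\log\frac{e}{q_\pi(t)}\,\frac{\dd w_1(t)}{w_1(t)}
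\end{equation}
diverges, then almost surely $u_{\pi(1)}(n)>\dots>u_{\pi(A)}(n)$ for infinitely many $n$. If it converges, then almost surely $u_{\pi(1)}(n)\ge\dots\ge u_{\pi(A)}(n)$ for only finitely many $n$.
\end{thm}

The ratios $f_a/f$ may oscillate arbitrarily within their bounds. For equal bins, $q_\pi\equiv1/A!$, so all permutations recur, in agreement with~\cite{BI}. For unequal bins, alternation within each pair no longer forces this.

\begin{prop}[Pairwise alternation does not give all permutations]\label{prop:counter}
There is a balls-in-bins process with three bins in which, almost surely, each bin is strictly ahead of each other bin infinitely often, but $u_1(n)\le\min\{u_2(n),u_3(n)\}$ for only finitely many $n$.
\end{prop}

Theorem~\ref{thm:main} also says something about equal agents. It is asked in~\cite{BI} when their strict rankings recur, for $A\ge3$. For three agents this turns out to be a boundary crossing problem.

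\begin{cor}\label{cor:strict}
Let $A=3$, and suppose that each $X_j^{(a)}$ is distributed as $X_j$, where $X_j$ is log-concave and non-constant, and $\sum_j\Var X_j=\infty$. Define $F$ and $\gamma$ from $c_n=\E X_{n+1}$ and $D_n=\tau_1(n)-\tau_2(n+1)+c_n$. If $F<\infty$ and $\gamma=0$, then almost surely some two agents are tied at each large time. Otherwise, almost surely all six strict rankings occur at arbitrarily large times.
\end{cor}

\begin{rmq}
The bound~\eqref{eq:main} fails for general symmetric summands. Let $Y_1=\pm4^{N+2}$ with probability $1/N$ each, and $Y_1=0$ otherwise. Let $Y_j=\pm4^j$ with equal probabilities for $2\le j\le N$, and $Y_j=0$ for $j>N$. For $c_n=4^{N+2}+4^n/2$, the crossing probability is at most $1/N$, while $F\ge(N-1)/(2N)$. We leave open the case of arbitrary unequal waiting times, and that of complete rankings under arbitrary unequal feedback.
\end{rmq}

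\section{Proofs of results}

The main work is in the following special case of the lower bound in~\eqref{eq:main}.

\begin{prop}\label{prop:core}
Let $Y_1,\dots,Y_N$ be independent, centred and log-concave. Let $c_1\le\dots\le c_N$ be real, and $c_{N+1}=\infty$. If $H=\P(\exists n\le N:D_n>c_n)$ is at most $1/16$, then
\[
\sum_{n=1}^N\P(c_n<D_n\le c_{n+1})\le CH.
\]
\end{prop}

We deduce Theorem~\ref{thm:main} from it in Section~\ref{sec:reduction} and prove it in Section~\ref{sec:core}. In these two sections, $C$ denotes an absolute constant that may change from line to line.

We first collect some facts. Let $Z$ be log-concave with mean $0$, variance $1$ and density $g$; densities are always taken upper semicontinuous. By~\cite[Lemmas~5.4, 5.5 and~5.7]{LV},
\begin{equation}\label{eq:LV}
g\le1,\qquad g(0)\ge\tfrac18,\qquad\P(Z\ge0)\ge\tfrac1e,\qquad\P(|Z|>t)\le2e^{1-t}.
\end{equation}
The same holds for $-Z$. Hence $\P(Z>1/5)\ge1/e-1/5>1/6$. Since $\P(Z>4)\le1/16$, the density exceeds $1/40$ somewhere in $[1/5,4]$. Log-concavity now gives
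\begin{equation}\label{eq:flat}
g\ge\tfrac1{40}\ \text{ on }[0,\tfrac15],\qquad g(y)\le8g(x)\ \text{ for }0\le x\le y.
\end{equation}
From $e^{-uz}\ge1-uz+\frac12u^2z^2\mathbf 1_{z<0}$ and $\P(Z<-1/5)>1/6$ we get
\begin{equation}\label{eq:mgf}
\E e^{-uZ}\ge1+u^2/300\qquad(u\ge0).
\end{equation}
Since $g$ is unimodal and at most $1$,
\begin{equation}\label{eq:TV}
\text{the total variation distance between the laws of $Z$ and $Z+y$ is at most $|y|$.}
\end{equation}
Finally, sums of independent admissible variables are admissible, and an admissible variable is non-negative with probability at least $1/e$.

\subsection{Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:core}}\label{sec:reduction}

We realise the $Y_j$ in independent pairs $(R_j,Y_j)$, such that $Y_j$ is centred and log-concave given $R_j$. We write $\P_R$ for probability given $R=(R_j)$. We begin with a zero--one law of a standard kind. As in~\cite{BI}, it comes from insensitivity to initial shifts.

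\begin{lem}\label{lem:01}
Let $(T_n)$ be a sequence in $\R^d$ with independent coordinates. Suppose that, up to deterministic shifts, each coordinate is an almost surely divergent sequence of partial sums of independent admissible variables. Then $\bigcap_m\sigma(T_n:n\ge m)$ is trivial.
\end{lem}

\begin{proof}
In each coordinate $\sum_j\Var(Y_j\mid R_j)=\infty$ almost surely, since $\sum_j Y_j$ converges almost surely on the complementary event. By~\eqref{eq:TV}, applied given $R$, the total variation distance between $T_n-T_m$ and $T_n-T_m+y$ tends to zero as $n\to\infty$, for all $m$ and $y$. Let $B$ be a tail event. For each $n$, $\P(B\mid T_1,\dots,T_n)$ is a function of $T_n$. It follows that two independent copies of $\P(B\mid T_1,\dots,T_m)$ agree almost surely. So this variable equals $\P(B)$, and letting $m\to\infty$ gives $\P(B)\in\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
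If $D_n>c_n^*$, then $D_n>c_k$ for some $k\ge n$, and then $D_k>c_k$ with conditional probability at least $1/e$. Hence replacing $c$ by $c^*$ changes the crossing probability $H$, and also $\gamma$, by a factor of at most $e$. If $c^*\equiv-\infty$, this already proves~\eqref{eq:main}. We may therefore assume that $c$ is non-decreasing.

\emph{The upper bound.} It suffices to prove, for each $N$, that
\begin{equation}\label{eq:upper}
\tfrac1{200}\,\P(\exists n\le N:D_n>c_n)\le\sum_{n<N}\P(c_n<D_n\le c_{n+1})+\P(D_N>c_N).
\end{equation}
By conditioning on $R$, we may assume that the $Y_j$ are log-concave. Condition also on the first crossing being at time $m\le N$, with $D_m=x>c_m$. For $n\ge m$, let $s_n$ be the standard deviation of $D_n-D_m$, and put $z_n=x+s_n\zeta$, where $\zeta$ is uniform on $[0,1/5]$. By~\eqref{eq:flat}, the conditional law of $D_n$ is at least $1/200$ times the law of $z_n$. The sequence $(z_n)$ is non-decreasing and $z_m>c_m$. So either $z_N>c_N$, or $c_n<z_n\le z_{n+1}\le c_{n+1}$ for some $n\in[m,N)$. Taking probabilities and averaging over $(m,x)$ gives~\eqref{eq:upper}.

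\emph{The lower bound.} Since $\gamma\le H$, it suffices to show that $F\le CH$ when $H\le1/200$. In this case $c_1\ge0$. Put
\[
\xi_n=\P_R(c_n<D_n\le c_{n+1}),\qquad h(m,n)=\P_R(\exists k\in(m,n]:D_k-D_m>c_k).
\]
Then $F=\E\sum_n\xi_n$, and $h(m,n)$ is a function of $R_{m+1},\dots,R_n$. Also $\E h(m,\infty)\le eH$, because $\P(D_m\ge0)\ge1/e$.

\begin{clm}\label{clm:block}
If $h(m,N)\le1/32$, then $\sum_{m<n\le N}\xi_n\le C$.
\end{clm}

To prove the claim, we work under $\P_R$. Let $\sigma^2=\Var D_m$. If $\sigma=0$, Proposition~\ref{prop:core} applies directly. Otherwise put $c_n'=\max\{c_n,10^4\sigma\}$. The density of $D_n$ is at most $1/\sigma$ for $n>m$, so
\[
\sum_{m<n\le N}\xi_n\le10^4+\sum_{m<n\le N}\P_R(c_n'<D_n\le c_{n+1}').
\]
Let $k\in(m,N]$ be the first index with $\Var(D_k-D_m)\ge10^4\sigma^2$, or $k=N+1$ if there is none. By Kolmogorov's inequality, $D_n>c_n'$ for some $n<k$ with probability at most $1/100$. If $k\le N$, then by~\eqref{eq:TV} the laws of $(D_n)_{n\ge k}$ and $(D_n-D_m)_{n\ge k}$ are within total variation distance $1/100$. Thus $(D_n)_{m<n\le N}$ crosses $c'$ with probability at most $1/32+2/100<1/16$. Proposition~\ref{prop:core}, with $D_{m+1}$ as the first summand, proves the claim.

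Now let $T_0=0$ and $T_{i+1}=\inf\{n>T_i:h(T_i,n)>1/32\}$. These are stopping times for the independent sequence $R$. By Markov's inequality, $\P(T_i<\infty)\le\rho^i$, where $\rho=32eH\le1/2$. By Claim~\ref{clm:block}, the $\xi_n$ with $T_i<n\le T_{i+1}$ sum to at most $C+1$. By Proposition~\ref{prop:core}, $\sum_{n<T_1}\xi_n\le Ch(0,\infty)$. Therefore
\[
F\le CH+\rho+(C+1)\sum_{i\ge1}\rho^i\le CH,
\]
which proves~\eqref{eq:main}.

Finally, apply~\eqref{eq:main} to $(D_n)_{n\ge m}$ and let $m\to\infty$. This shows that the probability in~\eqref{eq:test} vanishes exactly when $F<\infty$ and $\gamma=0$. Otherwise it is one, by Lemma~\ref{lem:01}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:core}}\label{sec:core}

The sum in Proposition~\ref{prop:core} is an expected number of visits to the boundary. The difficulty is that a path which reaches the boundary may stay close to it over many scales. We therefore compare $c$ with a lower boundary $\hat c$, below which the path has a definite chance of avoiding $c$ from then on. Where $\hat c$ is close to $c$, visits cannot cluster. Where it is far from $c$, the sum for $c$ is a small fraction of the sum for $\hat c$. We then iterate, in the spirit of the good-$\lambda$ inequalities of Burkholder and Gundy~\cite{BG}.

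Indices with $D_n\equiv0$ have $c_n\ge0$ and contribute nothing, so we assume that $Y_1$ is non-constant. Let $\phi_n$ and $\sigma_n^2$ be the density and variance of $D_n$, and let $\Lambda_n(\lambda)=\log\E e^{\lambda D_n}$.

Distances will be measured by Cram\'er's exponential tilt. If $\Lambda_n(\lambda)<\infty$, the density $e^{\lambda y-\Lambda_n(\lambda)}\phi_n(y)$ is log-concave, with mean $\Lambda_n'(\lambda)$ and variance $\Lambda_n''(\lambda)$. It has exponential tails, so the domain of $\Lambda_n$ is open. Hence $\Lambda_n'$ is an increasing homeomorphism from this domain onto the interior of the support of $D_n$~\cite[Chapter~9]{BN}. Whenever we write $\Lambda_n'(\lambda)$, it is understood that $\lambda$ is in the domain. For $x=\Lambda_n'(\lambda)$, \eqref{eq:LV} gives
\begin{equation}\label{eq:saddle}
\frac18\le\phi_n(x)\,e^{\lambda x-\Lambda_n(\lambda)}\sqrt{\Lambda_n''(\lambda)}\le1,\qquad
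\phi_n(y)\le8e^{-\lambda(y-x)}\phi_n(x)\quad(y\in\R).
\end{equation}

\begin{lem}\label{lem:local}
Let $m\le n$.
\begin{enumerate}
\item[(a)] If $\sigma_n/10\le x\le y$, then $\phi_m(y)\le C\phi_n(x)$.
\item[(b)] If $\P(D_n>x)\le1/8$, then $x\ge\sigma_n/5$. If also $x=\Lambda_n'(\lambda)$, then, for an absolute constant $\kappa\in(0,1]$,
\[
\lambda x\ge\kappa\qquad\text{and}\qquad\phi_n(x)/\lambda\le C\,\P(x<D_n\le x+\kappa/\lambda).
\]
\item[(c)] If $\lambda>0$, $z_m=\Lambda_m'(\lambda)$ and $z_n=\Lambda_n'(\lambda)$, then $z_m\le z_n$ and
\[
\phi_n(z_n)\le C\big(1+\lambda(z_n-z_m)\big)^{-1/2}\phi_m(z_m).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta=D_n-D_m$.

(a) The standard deviation of $\Delta$ is at most $10x$, so $\P(0\le\Delta\le x)\ge1/400$ by~\eqref{eq:flat}. On this event $\phi_m(x-\Delta)\ge\phi_m(y)/8$. Now use $\phi_n(x)=\E\phi_m(x-\Delta)$.

(b) The first assertion holds because $\P(D_n>\sigma_n/5)>1/6$. In particular $\lambda>0$. Let $Z$ have the tilted law of $D_n$, standardised to mean $0$ and variance $1$, and let $u=\lambda\sqrt{\Lambda_n''(\lambda)}$. Then
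\[
\P(D_n>x)=\frac{\E[e^{-uZ};Z>0]}{\E e^{-uZ}}.
\]
The numerator is at least $1/e-u$. By the tail bound in~\eqref{eq:LV}, the denominator tends to $1$ as $u\to0$, uniformly in the law of $Z$. So $u\ge u_0$ for an absolute $u_0>0$. Since $\Lambda_n\ge0$, \eqref{eq:mgf} gives
\[
e^{\lambda x}\ge e^{\lambda x-\Lambda_n(\lambda)}=\E e^{-uZ}\ge1+u_0^2/300.
\]
Thus $\lambda x\ge\kappa$ for some absolute $\kappa\le\min\{1,u_0/5\}$. By~\eqref{eq:flat} for the tilted law, $\phi_n\ge\phi_n(x)/(40e)$ on $[x,x+\kappa/\lambda]$.

(c) We may assume that $\Delta$ is non-constant, with density $\psi$. Its tilted density $g$ has mean $d=z_n-z_m>0$; let $s$ be its standard deviation. Put $\Theta=e^{\lambda d}/\E e^{\lambda\Delta}$. Since $\Lambda_n''\ge\Lambda_m''$, \eqref{eq:saddle} gives $\phi_n(z_n)\le8\phi_m(z_m)/\Theta$.

We bound $\Theta$ in two ways. By~\eqref{eq:mgf}, $\Theta\ge1+(\lambda s)^2/300$. By~\eqref{eq:flat}, $\psi(d)\le8/d$, so $\Theta=g(d)/\psi(d)\ge d/(64s)$. Together these give $1+\lambda d\le C\Theta^{3/2}\le C\Theta^2$.
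\end{proof}

The next lemma bounds, for all times at once, the density at points whose tilt is at least $\lambda$.

\begin{lem}\label{lem:envelope}
Let $\lambda>0$ and $\sigma_n/10\le y\le\Lambda_n'(\lambda)$. There is $z\in\R$ such that, for all $m\le N$ and all $x\ge\max\{y,\Lambda_m'(\lambda)\}$,
\[
\phi_m(x)\le C\phi_n(y)\Big(e^{-\lambda(x-y)}+\big(1+\lambda|x-z|\big)^{-1/2}\Big).
\]
\end{lem}

\begin{proof}
Write $z_m=\Lambda_m'(\lambda)$. Let $k\le n$ be the first index with $z_k\ge y$, and put $z=z_k$.

If $m<k$, then $z_m<y\le x$. By~\eqref{eq:flat} for the tilted law, $\phi_m(x)\le8e^{-\lambda(x-y)}\phi_m(y)$. Moreover $\phi_m(y)\le C\phi_n(y)$ by Lemma~\ref{lem:local}(a).

If $m\ge k$, then $z\le z_m\le x$. By~\eqref{eq:saddle} and Lemma~\ref{lem:local}(c),
\[
\phi_m(x)\le Ce^{-\lambda(x-z_m)}\big(1+\lambda(z_m-z)\big)^{-1/2}\phi_k(z)\le C\big(1+\lambda(x-z)\big)^{-1/2}\phi_k(z).
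\]
Finally $\phi_k(z)\le C\phi_n(y)$, again by Lemma~\ref{lem:local}(a).
\end{proof}

Lowering a boundary may destroy its monotonicity, so we now allow any $c\in\R^N$. Let $H(c)=\P(\exists n\le N:D_n>c_n)$. For $x>\min_nc_n$, put
\[
n(x)=\max\{n\le N:c_n<x\},\qquad\Psi_c(x)=\phi_{n(x)}(x).
\]
Set $\Psi_c=0$ elsewhere, and let $\Sigma(c)=\int\Psi_c$. The function $n(\cdot)$ is non-decreasing, and $\Sigma(c)\le N$. If $c$ is non-decreasing, $\Sigma(c)$ is the sum in Proposition~\ref{prop:core}.

Suppose that $H(c)\le1/8$. Let $\mathcal P$ be the set of $x>\min_nc_n$, other than $c_1,\dots,c_N$, that are interior to the support of $D_{n(x)}$. This set is open, and $\Psi_c=0$ almost everywhere outside it. Define the continuous function $\lambda(\cdot)$ on $\mathcal P$ by $\Lambda_{n(x)}'(\lambda(x))=x$. Lemma~\ref{lem:local}(b) applies at each $x\in\mathcal P$, with $n=n(x)$.

\begin{lem}\label{lem:cover}
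Let $H(c)\le1/8$, let $K\subset\mathcal P$ be compact, and let $r\ge1$. There are finitely many points $x_1<x_2<\cdots$ in $K$ such that, with $n_k=n(x_k)$, $\lambda_k=\lambda(x_k)$ and $y_k=\max\{x_k-r/\lambda_k,\sigma_{n_k}/10\}$,
\begin{equation}\label{eq:cover}
\int_K\Psi_c\le C\sqrt r\sum_k\frac{\phi_{n_k}(y_k)}{\lambda_k},
\end{equation}
and, whenever $k<l$,
\begin{equation}\label{eq:sep}
x_l-x_k\ge r\max\{1/\lambda_k,1/\lambda_l\}\qquad\text{or}\qquad x_k\le\sigma_{n_l}/10.
\end{equation}
\end{lem}

\begin{proof}
We use a Vitali selection. Choose $x\in K$ minimising $\lambda(x)$, put $y=\max\{x-r/\lambda(x),\sigma_{n(x)}/10\}$, and delete the interval $(y,x+r/\lambda(x))$ from $K$. Repeat with the remaining compact set. Since $\lambda(\cdot)$ is bounded on $K$ and $x\ge\sigma_{n(x)}/5$, each step removes a neighbourhood of $x$ whose radius is bounded below. So the procedure terminates.

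A point $x'$ deleted together with $x$ has $\lambda(x')\ge\lambda(x)$, and hence $\Lambda_{n(x')}'(\lambda(x))\le x'$. By Lemma~\ref{lem:envelope}, the integral of $\Psi_c$ over these points is at most $C\sqrt r\,\phi_{n(x)}(y)/\lambda(x)$. This gives~\eqref{eq:cover}. Of two chosen points, the one chosen later has a tilt at least as large, and lies outside the interval deleted with the other. This gives~\eqref{eq:sep}.
\end{proof}

\begin{lem}\label{lem:step}
Let $0<\delta<1$ and $H(c)\le(1-\delta)/8$. There is $\hat c\in\R^N$ such that
\[
H(\hat c)\le\frac{H(c)}{1-\delta}\qquad\text{and}\qquad\Sigma(c)\le\frac14\Sigma(\hat c)+\frac C\delta H(c).
\]
\end{lem}

\begin{proof}
Let $\hat c_n$ be the largest $y$ for which
\[
\P\big(y+D_k-D_n\le c_k\text{ for all }n\le k\le N\big)\ge\delta.
\]
Then $\hat c_n\le c_n$. By the Markov property at the first crossing of $\hat c$, we have $(1-\delta)H(\hat c)\le H(c)$. In particular $H(\hat c)\le1/8$, so $\hat c_n\ge\sigma_n/5$.

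Let $r\ge1$ be an absolute constant, to be chosen. Call $x\in\mathcal P$ \emph{far} if $x-\hat c_{n(x)}>2r/\lambda(x)$, and \emph{near} otherwise. By inner regularity, it suffices to bound $\int_K\Psi_c$ for compact sets $K$ of each type.

\emph{Far points.} Apply Lemma~\ref{lem:cover}. Here $y_k=x_k-r/\lambda_k$, and the intervals $J_k=(y_k,x_k)$ are disjoint by~\eqref{eq:sep}. Put $t_k=\phi_{n_k}(y_k)$ and $I_k=(y_k-r/\lambda_k,y_k)$.

Every $y\in I_k$ exceeds $\hat c_{n_k}$. Hence $\Psi_{\hat c}(y)=\phi_n(y)$ for some $n\ge n_k$ with $y>\hat c_n\ge\sigma_n/5$. By Lemma~\ref{lem:local}(a), $\Psi_{\hat c}\ge t_k/C$ on $I_k$.

The interval $J_k$ is $I_k$ translated by its own length. So any union of the $J_k$ has at most twice the length of the corresponding union of the $I_k$, as one sees on each connected component of the latter. Therefore
\[
r\sum_k\frac{t_k}{\lambda_k}=\int_0^\infty\Big|\bigcup_{k:t_k>t}J_k\Big|\dd t\le2\int_0^\infty\big|\{\Psi_{\hat c}>t/C\}\big|\dd t\le C\Sigma(\hat c).
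\]
By~\eqref{eq:cover}, $\int_K\Psi_c\le Cr^{-1/2}\Sigma(\hat c)$. We fix $r$ so that this is at most $\Sigma(\hat c)/4$.

\emph{Near points.} Apply Lemma~\ref{lem:cover} with $2r+1$ in place of $r$. By~\eqref{eq:saddle}, $\phi_{n_k}(y_k)\le8e^{2r+1}\phi_{n_k}(x_k)$. So Lemma~\ref{lem:local}(b) gives
\[
\int_K\Psi_c\le C\sum_k\P(\mathcal E_k),\qquad\mathcal E_k=\{x_k<D_{n_k}\le x_k+\kappa/\lambda_k\}.
\]
We claim that $x_k+\kappa/\lambda_k\le\hat c_{n_l}$ for $k<l$. In the first case of~\eqref{eq:sep}, the left side is at most $x_l-2r/\lambda_l\le\hat c_{n_l}$. In the second, it is at most $2x_k\le\sigma_{n_l}/5\le\hat c_{n_l}$. Since $x_k>\hat c_{n_k}$, it also follows that $n_k<n_l$.

Suppose that $\mathcal E_k$ occurs and that $k$ is not the final index. With conditional probability at least $1/e$, we have $D_{n_{k+1}}\le D_{n_k}\le\hat c_{n_{k+1}}$. Then, with conditional probability at least $\delta$, the path does not exceed $c$ from time $n_{k+1}$ onwards, so no later $\mathcal E_l$ occurs. Thus, for every $k$, the probability that $\mathcal E_k$ is the last of these events to occur is at least $\delta\P(\mathcal E_k)/e$. Each $\mathcal E_k$ implies a crossing of $c$, so $\sum_k\P(\mathcal E_k)\le eH(c)/\delta$.
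\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Starting from $c$, apply Lemma~\ref{lem:step} repeatedly, with $\delta_i=2^{-i-2}$ at step $i\ge0$. Since $\prod_i(1-\delta_i)\ge1/2$, its hypothesis holds at each step, and every boundary obtained is crossed with probability at most $2H$. After $k$ steps,
\[
\Sigma(c)\le4^{-k}N+CH\sum_{i<k}4^{-i}2^{i}.
\]
Letting $k\to\infty$ completes the proof.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:bins} and~\ref{cor:strict}}

A series of independent, centred, log-concave variables converges almost surely if its variances are summable. Otherwise it diverges almost surely, by the density bound in~\eqref{eq:LV} and Kolmogorov's zero--one law.

\begin{proof}[Proof of Corollary~\ref{cor:bins}]
The hypothesis rules out explosion, so the first assertion is~\eqref{eq:main}. Bin $a$ is a leader exactly when, for each $b\ne a$, we have $D_n^{ab}>c_n^{ab}$ only finitely often. If the variances are not summable, \eqref{eq:test} shows that this is condition~(i). If they are summable, $D_n^{ab}$ converges to a limit with a density. That limit almost surely differs from $\liminf_nc_n^{ab}$, which gives condition~(ii).
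\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strict}]
There is no explosion, since $\P(\tau_a(n)\le t)\le t(\Var\tau_a(n))^{-1/2}\to0$. Almost surely no two jumps are simultaneous. The sequence $(D_n)$ has independent, centred, log-concave increments and diverges. Moreover, $D_n>c_n$ infinitely often if and only if $v_2(t)\ge v_1(t)+2$ for arbitrarily large $t$.

If $F<\infty$ and $\gamma=0$, then by Theorem~\ref{thm:main} and symmetry, all values eventually differ by at most one. So two of them coincide.

Otherwise, almost surely there are arbitrarily large times at which the largest value $k$ exceeds the smallest by at least two. If two agents then share the smallest value, the ranking becomes strict as soon as one of them jumps. If two agents share the value $k$, the ranking was strict just before the second of them reached $k$. So almost surely some strict ranking recurs. The six recurrence events have equal probability, which is $0$ or $1$ by Lemma~\ref{lem:01}. Hence it is $1$.
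\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank}}

In this section, constants may depend on the feedback functions. The index of $f$ is at most $1/2$. By Karamata's theorem, $M_a(x)\asymp x/f(x)$ for large $x$. So the $m_a$ are comparable to each other, and hence so are the derivatives $w_a'(t)=1/f_a(\lfloor m_a(t)\rfloor)$.

We first replace the process by a Gaussian one, using Skorokhod's embedding as in Strassen~\cite{strassen}.

\begin{lem}\label{lem:approx}
There are $\eps>0$ and a coupling with independent Brownian motions $B_a$ such that, almost surely,
\[
M_a(v_a(t))=t+B_a(w_a(t))+o\big(w_1(t)^{1/2-\eps}\big)\qquad(a\in[A]).
\]
\end{lem}

\begin{proof}
Fix $a$, and let $V_n=\sum_{j<n}f_a(j)^{-2}=w_a(M_a(n))$. There is $\eta\in(0,1/2)$ with
\begin{equation}\label{eq:small}
1/f_a(n)\le CV_n^{1/2-\eta}\qquad(n\ge1).
\end{equation}
Indeed, if the index of $f$ is positive, the left side is bounded. Otherwise $f_a(n)^{-2}\asymp V_n/n$, and $V_n$ grows at most polynomially.

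Skorokhod's embedding gives $\tau_a(n)-\E\tau_a(n)=-B_a(T_n)$. For $j\ge u_a(0)$, the increments $T_{j+1}-T_j$ are independent, with mean $f_a(j)^{-2}$ and variance at most $Cf_a(j)^{-4}$. By~\eqref{eq:small}, $\sum_jf_a(j)^{-4}V_{j+1}^{\eta-2}<\infty$. Kolmogorov's criterion therefore gives $T_n=V_n+O(V_n^{1-\eta/2})$.

Almost surely, the oscillation of $B_a$ over times within $O(s^{1-\eta/2})$ of $s$ is $O(s^{1/2-\eta/6})$. Hence both $\tau_a(n)$ and $\tau_a(n+1)$ equal $M_a(n)-B_a(V_n)+O(V_n^{1/2-\eta/6})$. For $n=v_a(t)$, we obtain
\[
M_a(n)-t=B_a(V_n)+O\big(V_n^{1/2-\eta/6}\big)=O\big(V_n^{1/2+\eta/2}\big).
\]
By~\eqref{eq:small}, $w_a^{1/2+\eta}$ is Lipschitz on $[1,\infty)$. It follows that $V_n=w_a(t)+O(w_a(t)^{1-\eta/2})$. Using the oscillation bound again proves the lemma with $\eps=\eta/7$.
\end{proof}

The rest of the proof follows the classical subsequence method~\cite{erdos}. Correlations are bounded by Nelson's hypercontractive inequality~\cite{nelson}, in the following form. Let $(W_a,W_a')_{a\in[A]}$ be independent Gaussian pairs with correlations in $[0,\rho]$. Then, for Borel sets $S,S'\subset\R^A$,
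\begin{equation}\label{eq:nelson}
\P(W\in S,\ W'\in S')\le\big(\P(W\in S)\,\P(W'\in S')\big)^{1/(1+\rho)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Relabel the bins so that $\pi$ is the identity; since the $w_a'$ are comparable, this does not affect the convergence of~\eqref{eq:integral}. Take $G_a(t)=B_a(w_a(t))$. Let $E_t$ be the set of $x\in\R^A$ with $m_1(t+x_1)>\dots>m_A(t+x_A)$, and define $E_t'$ likewise with weak inequalities. The ranking holds strictly, or weakly, at time $t$ exactly when $(M_a(v_a(t))-t)_{a}$ lies in $E_t$, or $E_t'$, respectively.

The functions $M_1\circ m_a$ have derivatives in $[1/L,L]$ for some $L$. Hence
\begin{equation}\label{eq:cone}
E_t'+\mathcal C\subset E_t,\qquad\text{where}\quad\mathcal C=\{y:y_a>L^2y_{a+1}\text{ for }a<A,\ y_A>0\}.
\end{equation}

From now on we index $G$, $E$ and $E'$ by $s=w_1(t)$, with $s$ large. Each coordinate of $G(s')-G(s)$ then has variance of order $s'-s$. Put $U_s=\bigcup_{r\ge s}E_r$ and $q(s)=\P(G(s)\in U_s)$, so that $q(s)=q_\pi(t)$. We use two properties of $G$. First, $\mathcal C$ is an open cone, so there is $\kappa>0$ such that, whenever $s'-s\ge s'/(2\log s')$,
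\begin{equation}\label{eq:push}
\P\big(G(s')-G(s)+z\in\mathcal C\text{ for all }|z|\le(s')^{1/2-\eps}\big)\ge\kappa.
\end{equation}
Second, there is $C_1\ge1$ such that, if $\theta=|\log(s'/s)|\le\theta_0:=1/(4C_1)$, then
\begin{equation}\label{eq:holder}
\P(G(s')\in S)\le e^{C_1}\P(G(s)\in S)^{1-C_1\theta}\qquad\text{for all Borel sets }S.
\end{equation}
This follows from H\"older's inequality, since the ratio of the two densities is at most $Ce^{C\theta|x|^2/s}$.

\emph{A subsequence.} Put $p(s)=\max\{q(s),(\log s)^{-2}\}$ and $\ell(s)=8C_1-\log p(s)$. The integral~\eqref{eq:integral} converges if and only if $\int^\infty p(s)\ell(s)\dd s/s$ does. The sets $U_s$ decrease, so for $0\le\theta\le\theta_0$, \eqref{eq:holder} gives
\begin{equation}\label{eq:ell}
\ell(se^\theta)\ge(1-C_1\theta)\ell(s)-C_1\ge\ell(s)/2.
\end{equation}
Take $s_1$ large, and define $s_{k+1}=s_ke^{1/\ell_k}$, where $\ell_k=\ell(s_k)$. Write $p_k=p(s_k)$. Since $\ell_k\le8C_1+2\log\log s_k$, we have $s_k\to\infty$ and $\sum_k(\log s_k)^{-2}<\infty$.

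By~\eqref{eq:ell}, $\ell\ge\ell_k-2C_1$ on $[s_k,s_{k+1}]$. Also $\ell_k\le2\ell_{k+1}$, and $\ell\le\ell_{k+1}+2C_1$ on the subinterval $[s_{k+1}e^{-1/(2\ell_{k+1})},s_{k+1}]$. Since $p\ell$ is a constant multiple of $\ell e^{-\ell}$,
\[
C^{-1}p_{k+1}\le\int_{s_k}^{s_{k+1}}p(s)\ell(s)\frac{\dd s}s\le Cp_k.
\]
Thus~\eqref{eq:integral} converges if and only if $\sum_kp_k<\infty$.

\emph{The convergent case.} Let $\mathcal A_k$ be the event that $G(s)$ is within distance $s^{1/2-\eps}$ of $E_s'$ for some $s\in[s_k,s_{k+1}]$. Apply~\eqref{eq:cone} and~\eqref{eq:push} at the first such $s$, with $s'=s_ke^{2/\ell_k}$. Together with~\eqref{eq:holder}, this gives
\[
\kappa\,\P(\mathcal A_k)\le\P(G(s')\in U_{s_k})\le Cp_k.
\]
So only finitely many $\mathcal A_k$ occur. By Lemma~\ref{lem:approx}, the weak ranking fails at all large times.

\emph{The divergent case.} Let $s_k^-=s_ke^{-1/\log s_k}$ and $\mathcal B_k=\{G(s_k^-)\in U_{s_k}\}$. By~\eqref{eq:holder},
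\[
\P(\mathcal B_k)\le Cp_k,\qquad p_k\le C\P(\mathcal B_k)+C(\log s_k)^{-2}.
\]
For $j<k$, put $\theta=\log(s_k/s_j)$. The coordinates of $G(s_j^-)$ and $G(s_k^-)$ have correlations at most $\rho=e^{-\theta/C}$. By~\eqref{eq:nelson},
\[
\P(\mathcal B_j\cap\mathcal B_k)\le C(p_jp_k)^{1/(1+\rho)},\qquad\text{where}\quad\frac1{1+\rho}\ge\frac12+\frac{\min\{\theta,\theta_0\}}C.
\]
Let $Q_n=\sum_{k\le n}p_k$. We split the pairs $j<k\le n$ into three classes.
\begin{itemize}
\item Suppose that $\theta\le\theta_0$. By~\eqref{eq:ell}, $\ell_i\le2\ell_k$ for $j\le i<k$, so $\theta\ge(k-j)/(2\ell_k)$. The bound is then at most $C\sqrt{p_jp_k}\,e^{-(k-j)/C}$. These pairs contribute $O(Q_n)$.
\item Suppose that $\rho(\ell_j+\ell_k)\le1$. The bound is then at most $Cp_jp_k$. These pairs contribute $O(Q_n^2)$.
\item For the remaining pairs, $\theta_0<\theta\le C\log(\ell_j+\ell_k)$. Write $\{j,k\}=\{i,i'\}$ with $p_{i'}\le p_i$. The bound is at most $Cp_ie^{-\ell_{i'}/C}$. For given $i$ and an integer $h$, there are $O(h\log h)$ choices of $i'$ with $\ell_{i'}\in[h,h+1)$, because the points $\log s_{i'}$ are then at least $1/(h+1)$ apart. Summing over $h$, these pairs contribute $O(Q_n)$.
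\end{itemize}
By the Kochen--Stone lemma~\cite{KS}, infinitely many $\mathcal B_k$ occur with positive probability.

On $\mathcal B_k$, there is a rational $s\ge s_k$ with $G(s_k^-)\in E_s$. By~\eqref{eq:cone} and~\eqref{eq:push}, with conditional probability at least $\kappa$, the ball of radius $s^{1/2-\eps}$ around $G(s)$ lies in $E_s$. By L\'evy's zero--one law, this inclusion holds for arbitrarily large $s$, almost surely on the event that infinitely many $\mathcal B_k$ occur. By Lemma~\ref{lem:approx}, the strict ranking recurs with positive probability. By Lemma~\ref{lem:01}, it recurs almost surely.
\end{proof}

\subsection{Counterexample: proof of Proposition~\ref{prop:counter}}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Fix $\beta\in(\sqrt{3/2},\sqrt2)$. Let $f_2=f_3\equiv1$, and let
\[
f_1(n)=1+\beta\sqrt{\frac{\log\log n}{2n}}\quad\text{for }n\ge3,
\]
with $f_1(n)=1$ for $n<3$. Put $h(t)=\sqrt{2t\log\log t}$. Then $M_1(x)=x-(\beta+o(1))h(x)$ and $w_a(t)=t+O(h(t))$. By Lemma~\ref{lem:approx} and the law of the iterated logarithm for Brownian motion in $\R^3$, the set of limit points of $((v_a(t)-t)/h(t))_{a\in[3]}$ is almost surely the closed unit ball centred at $(\beta,0,0)$.

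The centre is at distance at most $\beta/\sqrt2<1$ from each plane $\{x_a=x_b\}$. So each bin is strictly ahead of each other bin infinitely often. On the other hand, the centre is at distance $\beta\sqrt{2/3}>1$ from the half-space $\{2x_1\le x_2+x_3\}$. So $v_1(t)>\min\{v_2(t),v_3(t)\}$ for all large $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} O.~Barndorff-Nielsen. \emph{Information and Exponential Families in Statistical Theory}. Wiley, 1978.

\bibitem{BI} J.~B\"aumler and T.~Iyer. Permutations in competing growth processes and balls-in-bins. arXiv preprint, October 2025.

\bibitem{BG} D.~L. Burkholder and R.~F. Gundy. Extrapolation and interpolation of quasi-linear operators on martingales. \emph{Acta Math.}, 124:249--304, 1970.

\bibitem{davis} B.~Davis. Reinforced random walk. \emph{Probab. Theory Related Fields}, 84:203--229, 1990.

\bibitem{DJ} S.~Dharmadhikari and K.~Joag-Dev. \emph{Unimodality, Convexity, and Applications}. Academic Press, 1988.

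\bibitem{erdos} P.~Erd\H{o}s. On the law of the iterated logarithm. \emph{Ann. of Math.}, 43:419--436, 1942.

\bibitem{feller43} W.~Feller. The general form of the so-called law of the iterated logarithm. \emph{Trans. Amer. Math. Soc.}, 54:373--402, 1943.

\bibitem{feller46} W.~Feller. A limit theorem for random variables with infinite moments. \emph{Amer. J. Math.}, 68:257--262, 1946.

\bibitem{GG} T.~Gottfried and S.~Grosskinsky. Asymptotics of generalized P\'olya urns with non-linear feedback. arXiv:2303.01210, 2023.

\bibitem{iyer} T.~Iyer. Fixation of leadership in non-Markovian growth processes. arXiv:2408.11516, 2024.

\bibitem{jiang} B.~Jiang, D.~R. Figueiredo, B.~Ribeiro and D.~Towsley. On the duration and intensity of competitions in nonlinear P\'olya urn processes with fitness. \emph{ACM SIGMETRICS Perform. Eval. Rev.}, 44, 2016.

\bibitem{khanin} K.~Khanin and R.~Khanin. A probabilistic model for the establishment of neuron polarity. \emph{J. Math. Biol.}, 42:26--40, 2001.

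\bibitem{KS} S.~Kochen and C.~Stone. A note on the Borel--Cantelli lemma. \emph{Illinois J. Math.}, 8:248--251, 1964.

\bibitem{LV} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms}, 30:307--358, 2007.

\bibitem{MS} M.~Menshikov and V.~Shcherbakov. Balls-in-bins models with asymmetric feedback and reflection. arXiv:2204.05724, 2022.

\bibitem{nelson} E.~Nelson. The free Markoff field. \emph{J. Funct. Anal.}, 12:211--227, 1973.

\bibitem{oliveira} R.~Oliveira. Balls-in-bins processes with feedback and Brownian motion. \emph{Combin. Probab. Comput.}, 17:87--110, 2008.

\bibitem{petrov} V.~V. Petrov. \emph{Limit Theorems of Probability Theory}. Oxford University Press, 1995.

\bibitem{strassen} V.~Strassen. Almost sure behavior of sums of independent random variables and martingales. In \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol.~II, Part~1, pages 315--343, 1967.

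\end{thebibliography}

\end{document}
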